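\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\one}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Low distortion embeddings and five-valued functions]{Low distortion embeddings between $C(K)$ spaces via five-valued functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a one-page proof of the theorem of Proch\'azka and S\'anchez-Gonz\'alez that, for $\alpha<\omega_1$, some countable uniformly discrete subset of $C([0,\omega^\alpha])$ embeds into $C(K)$ with distortion below $2$ only if $K^{(\alpha)}\neq\emptyset$. The functions with values in $\set{0,\pm1,\pm2}$ form such a subset.
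\end{abstract}
\maketitle

\section{Introduction}

A metric space $(M,d)$ \emph{embeds with distortion less than $2$} into a Banach space $X$ if there are $f:M\to X$ and $1\leq D<2$ with
\begin{equation}\label{e:embedding}
d(x,y)\leq\norm{f(x)-f(y)}\leq D\,d(x,y)\qquad(x,y\in M).
\end{equation}
Taking the lower constant to be $1$ costs nothing, as $f$ can be rescaled. Compact spaces are Hausdorff, $C(K)$ is the space of real continuous functions on $K$ with the supremum norm, and $K^{(\alpha)}$ is the $\alpha$-th Cantor--Bendixson derivative of $K$.

Proch\'azka and S\'anchez-Gonz\'alez~\cite{PS} found in $C([0,\omega^\alpha])$ a countable uniformly discrete set which admits no such embedding into $C(K)$ when $K^{(\alpha)}=\emptyset$ (Theorem~\ref{t:main} below). They assemble it from finite graphs by a transfinite sequence of amalgamations indexed by a well-founded tree. One induction along this construction embeds the result isometrically into $C([0,\omega^\alpha])$. Another, combined with a packing estimate, produces points in the derivatives of $K$.

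A second proof can be obtained from later work. Holszty\'nski~\cite{Holsztynski} showed that if $C(L)$ embeds linearly and isometrically into $C(K)$, then a closed subset of $K$ maps continuously onto $L$. Jarosz~\cite{Jarosz} extended this to linear embeddings of distortion less than $2$. Galego and Porto da Silva~\cite{GP} then removed linearity, and even allowed an additive error in~\eqref{e:embedding}, for maps defined on all of $C(L)$ or on an extremely regular subspace. An embedding of a net of $C(L)$ induces such a map. Their theorem, together with the classical Lemma~\ref{l:derivative} below, therefore gives Theorem~\ref{t:main} with an unbounded set. The work in that proof lies in their theorem, which is the subject of a twelve-page article. (We rely on the abstract of~\cite{GP} for its statement and do not compare the details of the arguments.)

We also pass through a continuous surjection, but we write down its graph in a single formula,~\eqref{e:graph}, and verify it with one use of the triangle inequality. Our metric space is a subset of $C([0,\omega^\alpha])$ by definition, and it is bounded, like the one in~\cite{PS}. No amalgams, trees or packing estimates are needed, and none of the theorems above is used.

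Several ingredients are borrowed. Evaluating at a point which norms a pair at distance $4$, and then moving to neighbours at distance $1$, is Aharoni's argument~\cite{Aharoni}, as developed in~\cite{Baudier,BFSZ,PSAsplund,PS}. Testing a nonlinear map on a peak function and its negative occurs in G\'orak's paper~\cite{Gorak}, which adapts a technique of Jarosz. Obtaining the fibres of the surjection from the finite intersection property is the usual way to prove Holszty\'nski's theorem. Our contribution is the observation that the signs of the odd part of $f$ on the $\pm1$-valued functions already define the surjection.

Section~\ref{s:main} contains the whole proof. Section~\ref{s:remarks} records what else the argument gives.

\section{Main theorem}\label{s:main}

\begin{thm}[Proch\'azka and S\'anchez-Gonz\'alez]\label{t:main}
Let $\alpha<\omega_1$. There is a countable uniformly discrete set $M_\alpha\subset C([0,\omega^\alpha])$ with the following property: if $K$ is compact and $M_\alpha$ embeds into $C(K)$ with distortion less than $2$, then $K^{(\alpha)}\neq\emptyset$.
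\end{thm}

We first turn an embedding into a continuous map from a closed subset of $K$ onto $[0,\omega^\alpha]$. We then recall why such a map forces $K^{(\alpha)}\neq\emptyset$.

\subsection{From an embedding to a surjection}

\begin{defn}
For a compact space $L$, let $M(L)\subset C(L)$ be the set of all continuous functions from $L$ to $\set{-2,-1,0,1,2}$.
\end{defn}

\begin{lem}\label{l:surjection}
Let $K$ and $L$ be compact, and suppose that clopen sets separate the points of $L$. If $M(L)$ embeds into $C(K)$ with distortion less than $2$, then there are a closed set $Z\subset K$ and a continuous surjection $\varphi:Z\to L$.
\end{lem}

\begin{proof}
Let $f:M(L)\to C(K)$ satisfy~\eqref{e:embedding} with $D<2$. Its odd part $g(x)=\frac12(f(x)-f(-x))$ satisfies
\begin{equation}\label{e:odd}
g(-x)=-g(x),\qquad \norm{g(x)}\geq\norm{x},\qquad \norm{g(x)-g(y)}\leq D\norm{x-y}.
\end{equation}
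Let $S\subset M(L)$ consist of the functions with values in $\set{-1,1}$. It contains the constant function $\one$ and separates the points of $L$. Consider the closed set
\begin{equation}\label{e:graph}
G=\set{(k,t)\in K\times L:\ x(t)\cdot g(x)(k)\cdot g(\one)(k)\geq(2-D)^2\ \text{ for all }x\in S}.
\end{equation}
If $(k,t)\in G$, then $x(t)$ is the sign of $g(x)(k)\cdot g(\one)(k)$ for every $x\in S$, so $k$ determines $t$. Thus $G$ is the graph of a map $\varphi:Z\to L$ with $Z\subset K$. Since $G$ is compact, the bijective projection $G\to Z$ is a homeomorphism. Hence $Z$ is closed and $\varphi$ is continuous.

To see that $\varphi$ is onto, fix $t\in L$. By compactness of $K$ it suffices to find, for each finite $F\subset S$ containing $\one$, a point $k$ which satisfies the inequality in~\eqref{e:graph} for all $x\in F$. Let $u\in M(L)$ be equal to $2$ on the clopen set
\[
U=\set{s\in L:\ x(s)=x(t)\text{ for all }x\in F}
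\]
and to $0$ elsewhere. Then $\norm{u}=2$, because $t\in U$. Also $\norm{u-x(t)x}=1$ for $x\in F$, because $x(t)x$ equals $1$ on $U$ and $\pm1$ elsewhere. By~\eqref{e:odd} there is $k\in K$ with $\abs{g(u)(k)}\geq2$, and
\[
\abs{g(u)(k)-x(t)\,g(x)(k)}\leq\norm{g(u)-g(x(t)x)}\leq D\qquad(x\in F).
\]
So the numbers $x(t)\,g(x)(k)$, $x\in F$, all have the sign of $g(u)(k)$ and modulus at least $2-D$. One of them is $g(\one)(k)$, and its product with any of them is at least $(2-D)^2$, as required.
\end{proof}

\subsection{From a surjection to derived sets}

The next fact is classical; see~\cite[Section~3.1]{RS} for a variant. We prove it for completeness.

\begin{lem}\label{l:derivative}
If $\varphi:Z\to L$ is a continuous surjection between compact spaces, then $L^{(\beta)}\subset\varphi(Z^{(\beta)})$ for every ordinal $\beta$.
\end{lem}

\begin{proof}
We use induction, the case $\beta=0$ being the hypothesis. Suppose that the inclusion holds for $\beta$, and let $t\in L\setminus\varphi(Z^{(\beta+1)})$. Choose a closed neighbourhood $V$ of $t$ which misses the compact set $\varphi(Z^{(\beta+1)})$. Then $\varphi^{-1}(V)\cap Z^{(\beta)}$ is compact and discrete, hence finite. Its image contains $V\cap L^{(\beta)}$, so $t\notin L^{(\beta+1)}$.

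If $\beta$ is a limit ordinal and $t\in L^{(\beta)}$, then the compact sets $\varphi^{-1}(t)\cap Z^{(\gamma)}$, $\gamma<\beta$, are nonempty and decreasing. Their intersection $\varphi^{-1}(t)\cap Z^{(\beta)}$ is therefore nonempty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Put $L=[0,\omega^\alpha]$ and $M_\alpha=M(L)$. This is a $1$-separated subset of the separable space $C(L)$, so it is countable. The clopen intervals $[0,s]$ separate the points of $L$. If $M_\alpha$ embeds into $C(K)$ with distortion less than $2$, Lemma~\ref{l:surjection} gives a closed set $Z\subset K$ which maps continuously onto $L$. Since $\omega^\alpha\in L^{(\alpha)}$, Lemma~\ref{l:derivative} yields $\emptyset\neq Z^{(\alpha)}\subset K^{(\alpha)}$.
\end{proof}

\section{Concluding remarks}\label{s:remarks}

\begin{rem}
The set $M_\alpha$ is $1$-separated, contains $0$ and lies in the ball of radius $2$. It can therefore replace the original space in the applications to nets and to the Szlenk index in~\cite[Section~3]{PS}. Moreover, $f(\one)-f(-\one)$ has no zero on $Z$, by~\eqref{e:graph}, and $Z$ meets $K^{(\alpha)}$. This recovers another observation from~\cite{PS}: an embedding of distortion less than $2$ cannot take all its values among the functions which vanish on $K^{(\alpha)}$.
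\end{rem}

The two lemmas give $\abs{L^{(\beta)}}\leq\abs{K^{(\beta)}}$ for every $\beta$, so they also cover a case left open in~\cite{PS}. For the whole space $C(L)$, the following statement already follows from~\cite{GP}.

\begin{cor}
Let $1\leq\alpha<\omega_1$ and $1\leq m<n<\omega$. Put $K=[0,\omega^\alpha\cdot m]$ and $L=[0,\omega^\alpha\cdot n]$. The least distortion of an embedding of $M(L)$, or of $C(L)$, into $C(K)$ is exactly $2$.
\end{cor}

\begin{proof}
We have $\abs{L^{(\alpha)}}=n>m=\abs{K^{(\alpha)}}$, which gives the lower bound. By a theorem of Kalton and Lancien~\cite{KL}, each separable metric space embeds into $c_0$ with distortion at most $2$. Since $K$ is infinite, $C(K)$ contains $c_0$ isometrically.
\end{proof}

Finally, Urysohn functions can take the place of clopen sets.

\begin{prop}\label{p:general}
Let $K$ and $L$ be compact, and let $B$ be the closed ball of radius $2$ about $0$ in $C(L)$. Suppose that $D\geq1$, $c\geq0$, $\eta:=2-D-2c>0$, and that $f:B\to C(K)$ satisfies
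\begin{equation}\label{e:coarse}
\norm{x-y}-c\leq\norm{f(x)-f(y)}\leq D\norm{x-y}+c
\end{equation}
for all $x,y\in B$. Then a closed subset of $K$ maps continuously onto $L$.
\end{prop}

\begin{proof}
Let $g$ be the odd part of $f$. For $t\in L$, let $S_t$ be the set of norm-one functions in $C(L)$ which equal $1$ on a neighbourhood of $t$. Put
\[
G=\set{(k,t)\in K\times L:\ g(x)(k)\cdot g(\one)(k)\geq\eta^2\ \text{ for all }x\in S_t}.
\]
A function $x$ which excludes $(k,t)$ from $G$ excludes all nearby pairs too, so $G$ is closed. If $s\neq t$, there is $x\in S_t$ with $-x\in S_s$. As $g$ is odd, $(k,s)$ and $(k,t)$ cannot both lie in $G$. Thus $G$ is the graph of a continuous map on a closed subset of $K$.

Given $t\in L$ and a finite $F\subset S_t$ containing $\one$, take a continuous $u:L\to[0,2]$ with $u(t)=2$ which vanishes outside $\bigcap_{x\in F}x^{-1}(1)$. Then $\norm{u-x}\leq1$, and so $\norm{g(u)-g(x)}\leq D+c$, for $x\in F$. Choose $k$ with $\abs{g(u)(k)}=\norm{g(u)}\geq2-c$. The numbers $g(x)(k)$, $x\in F$, have a common sign and modulus at least $\eta$. By compactness of $K$, the point $t$ is in the range of the map.
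\end{proof}

If $f$ satisfies~\eqref{e:coarse} on all of $C(L)$ with $D<2$ and an arbitrary $c$, then Proposition~\ref{p:general} applies to $x\mapsto f(\lambda x)/\lambda$ for large $\lambda$. This reproves the theorem of Galego and Porto da Silva for maps from $C(L)$ to $C(K)$ with $K$ and $L$ compact. Their results on locally compact spaces and on extremely regular subspaces are not treated here.

\end{document}
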